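\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{ppn}{Proposition}[section]
\newtheorem{lem}[ppn]{Lemma}
\theoremstyle{remark}
\newtheorem{rmk}[ppn]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\tr}{\operatorname{tr}}

\title[Non-uniqueness of extremal conformal structures]{Non-Uniqueness of Extremal Conformal Structures on Compact Projective Surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Blaschke metric of a properly convex projective surface, and more generally the metric of a minimal Lagrangian connection, is a critical point of an energy on conformal structures introduced by Mettler. We show that every compact oriented surface of positive genus carries open sets of projective structures for which this energy has arbitrarily many critical points, and critical points of arbitrarily large Morse index. Consequently, the natural extension of the Labourie--Loftin correspondence to curved projective structures is not injective.
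\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}

Let $\Sigma$ be a compact oriented surface. A \textit{projective structure} $\p$ on $\Sigma$ is a class of torsion-free connections with the same unparametrised geodesics. For $\chi(\Sigma)<0$, Labourie~\cite{Lab07} and Loftin~\cite{Lof} parametrised the properly convex projective structures by pairs consisting of a conformal structure and a holomorphic cubic differential. In particular, such a projective structure singles out one conformal structure, that of its Blaschke metric.

Properly convex structures are flat, and Mettler~\cite{MetExt,MetMin} proposed a way to remove this restriction. Given any $\p$ and any conformal structure $[g]$, there is exactly one connection in $\p$ of the form ${}^{[g]}\nabla+\alpha$, where ${}^{[g]}\nabla$ is a Weyl connection for $[g]$ and $\alpha$ is, after lowering an index, the real part of a cubic differential. Connections of this form are called \textit{twisted Weyl connections}. The \textit{energy} of $[g]$ is
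\[
\E_{\p}([g])=\int_\Sigma|\alpha|_g^2\,dA_g,
\]
and its critical points are the \textit{extremal conformal structures} of $\p$. By~\cite{MetExt}, $[g]$ is extremal precisely when $\alpha$ is holomorphic with respect to ${}^{[g]}\nabla$. We thus have a map
\begin{equation}\label{eq:map}
\big([g],{}^{[g]}\nabla,\alpha\big)\longmapsto \p\big({}^{[g]}\nabla+\alpha\big)
\end{equation}
from Weyl structures with a holomorphic cubic differential to projective structures, whose fibre over $\p$ is the set of extremal conformal structures of $\p$. It extends the Labourie--Loftin correspondence, and the minimal Lagrangian connections classified in~\cite{MetMin} belong to its domain.

The published evidence suggests that \eqref{eq:map} is injective when $\chi(\Sigma)<0$. A projective structure then contains at most one Weyl connection~\cite{MetRig}. A properly convex structure contains a Weyl connection only if it is hyperbolic~\cite{MP20}. If $\p$ is flat, an extremal conformal structure whose Weyl connection is closed must be the Blaschke class~\cite{MetExt}.

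\subsection{Results}

We show that injectivity fails, that it fails on open sets, and that the size of the fibres is unbounded. An extremal conformal structure is called \textit{non-degenerate} if the second variation of $\E_\p$ has trivial kernel.

\begin{mainthm}\label{thm:A}
Let $\Sigma$ be a compact oriented surface of positive genus and let $k\geqslant1$. There is a non-empty $C^\infty$-open set of projective structures on $\Sigma$, each of which has at least $2^k$ non-degenerate extremal conformal structures. Among these, one has Morse index at least $k$, and the energy takes at least $k+1$ different values.
\end{mainthm}

Since the energies differ, the failure of injectivity persists after dividing by diffeomorphisms. On the torus we can also say something about minimisers.

\begin{mainthm}\label{thm:B}
There is a projective structure on the $2$-torus whose energy does not have a unique minimiser: either the infimum is not attained, or it is attained more than once.
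\end{mainthm}

The sign of the Ricci curvature is decisive. If the twisted Weyl connection of an extremal conformal structure is \textit{spacelike}, meaning that its symmetric Ricci tensor is negative definite, then that conformal structure is the unique minimiser (Proposition~\ref{ppn:spacelike}). Our starting point is therefore the connection ${}^g\nabla+\alpha$ given by the cubic differential $dz^3$ and a metric $g=W(x)|dz|^2$, where $z=x+iy$ and where $W$ is chosen so that the Ricci curvature changes sign. The second variation then reduces to the quadratic forms
\[
\int \tfrac14W^2(s')^2+\big(3\pm\tfrac32W'\big)s^2\;dx,
\]
which can be made indefinite. A constrained minimisation turns this instability into a second extremal conformal structure on a cylinder. We obtain Theorem~\ref{thm:A} by inserting $k$ such cylinders into a spacelike background.

\subsection{Related work}

The equation for an extremal conformal structure also appears in the work of Fox~\cite{Fox}, as the naive Einstein condition for AH structures. The geodesic flows of twisted Weyl connections are studied by Mettler and Paternain~\cite{MP19}. The bundle of Weyl structures behind~\cite{MetMin} is developed for parabolic geometries in~\cite{CM}, and a related variational problem for metrics is introduced in~\cite{Met26}.

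Our theorems have an analogue in another extension of the Labourie--Loftin correspondence, in which the rank of the group is raised while flatness is kept. There, the equivariant minimal surface of a Hitchin representation is unique in rank two~\cite{Lab17}. Markovi\'c~\cite{Mar} and Sagman--Smillie~\cite{SS} disproved uniqueness in higher rank by producing unstable minimal surfaces. We share with them the strategy of looking for an unstable critical point, but our mechanism is different. Combining distant copies of non-degenerate solutions is a standard device, familiar from multi-bump homoclinic orbits~\cite{CZR,Sere}.

\section{Preliminaries}

All objects are smooth unless a function space is specified, and repeated indices are summed. We write $\Ric^+(\nabla)=(R_{ij})$ for the symmetric part of the Ricci tensor of $\nabla$.

\subsection{The energy density}

We identify a conformal structure $[g]$ with the tensor density $H=g^{\sharp}\otimes dA_g$. In coordinates, $(H^{ij})$ is a positive definite matrix of determinant one, with inverse $(H_{ij})$. A torsion-free connection $\nabla$ with Christoffel symbols $\Gamma^j_{kl}$ defines the divergence
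\[
(\dv H)^j=\partial_iH^{ij}+\Gamma^j_{kl}H^{kl}.
\]
The connections projectively equivalent to $\nabla$ are $\nabla+\gamma\otimes\mathrm{Id}+\mathrm{Id}\otimes\gamma$, with $\gamma$ a $1$-form. Under this change,
\begin{equation}\label{eq:change}
\dv H\mapsto \dv H+2H\gamma,\qquad R_{ij}\mapsto R_{ij}+\gamma_i\gamma_j-\nabla_{(i}\gamma_{j)}.
\end{equation}
Hence exactly one connection in $\p$ satisfies $\dv H=0$. Following~\cite{Fox} we call it \textit{aligned} with $H$. A Weyl connection preserves $H$ and $\alpha^j_{kl}H^{kl}=0$, so the aligned connection is the twisted Weyl connection in $\p$. We define the density
\[
\Lambda_\nabla(H)=-H^{ij}R_{ij}+\tfrac14H_{ij}(\dv H)^i(\dv H)^j.
\]

\begin{lem}\label{lem:density}
A projective change of $\nabla$ by $\gamma$ adds the divergence $\partial_i(H^{ij}\gamma_j)$ to $\Lambda_\nabla(H)$. If $\Sigma$ is compact, then for every $\nabla\in\p$
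\[
\E_\p(H)=4\pi\chi(\Sigma)+\int_\Sigma\Lambda_\nabla(H).
\]
\end{lem}
\begin{proof}
By \eqref{eq:change} the terms $H^{ij}\gamma_i\gamma_j$ cancel, and what remains is $H^{ij}\nabla_i\gamma_j+\gamma_j(\dv H)^j=\partial_i(H^{ij}\gamma_j)$. We may therefore assume $\nabla$ to be aligned. The claim is then the identity
\[
\int_\Sigma\tr_g\Ric(\nabla)\,dA_g=4\pi\chi(\Sigma)-\int_\Sigma|\alpha|^2_g\,dA_g
\]
for twisted Weyl connections, proved in~\cite[\S3.1]{MetMin}.
\end{proof}

On a non-compact surface we call $H$ extremal if it is critical for $\int\Lambda_\nabla$ under compactly supported variations. By the lemma this depends on $\p$ only.

\subsection{The first and second variation}

Fix $H$, a metric $g$ representing it, and the aligned connection $\nabla$. Every conformal structure can be written uniquely as $He^m$, where $m$ is a trace-free $g$-symmetric endomorphism field. The second summand of $\Lambda_\nabla$ vanishes to second order at $H$. Hence $H$ is extremal if and only if
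\[
\Ric^+(\nabla)=-\rho\,g
\]
for some function $\rho$. In that case
\begin{equation}\label{eq:exact}
\Lambda_\nabla(He^m)-\Lambda_\nabla(H)=\rho\,(\tr e^m-2)\,dA_g+\tfrac14(He^m)_{ij}\,\xi^i\xi^j,
\end{equation}
where $\xi=\dv(He^m)$. The quadratic term in the expansion of the integral of \eqref{eq:exact} is
\begin{equation}\label{eq:Q}
Q(m)=\int\Big(\tfrac14|\dv m|^2+\tfrac12\rho\,|m|^2\Big)dA_g,
\end{equation}
where $|m|^2=\tr m^2$ and $\dv m$ is defined by $\dv(Hm)=\dv m\otimes dA_g$. A solution of the Euler--Lagrange equation of $Q$ is called a \textit{Jacobi field}. If $\eta\ne0$ is a covector and $m\neq0$ is trace-free and symmetric, then $m\eta\neq0$. So the Jacobi equation is elliptic, and the equation for extremal conformal structures is a quasi-linear elliptic system of second order.

\begin{ppn}\label{ppn:spacelike}
Let $\Sigma$ be compact and let $H$ be extremal with spacelike aligned connection. Then $H$ is the unique minimiser of $\E_\p$.
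\end{ppn}
\begin{proof}
Here $\rho>0$, and $\tr e^m\geqslant2$ with equality only for $m=0$. Now apply \eqref{eq:exact} and Lemma~\ref{lem:density}.
\end{proof}

We will need to exclude bounded Jacobi fields on non-compact surfaces.

\begin{lem}\label{lem:liouville}
Let $H$ be extremal on a surface which is the union of a compact set and finitely many half-cylinders $[0,\infty)\times S^1$, and let $g\in H$ be uniformly equivalent to the product metric on the ends. Let $m$ be a bounded Jacobi field. Suppose there is $\varepsilon>0$ such that $Q(\psi m)\geqslant\varepsilon\|\psi m\|^2_{L^2}$ for every compactly supported function $\psi$ which on each end depends only on the first coordinate. Then $m=0$.
\end{lem}
\begin{proof}
Testing the Jacobi equation with $\psi^2m$ gives $Q(\psi m)=\frac14\int|m(d\psi)|^2dA_g$. Let $\psi$ equal $1$ up to distance $R$ along the ends and decrease to $0$ between $R$ and $2R$ with slope $O(1/R)$. Then $\varepsilon\|\psi m\|_{L^2}^2=O(1/R)$. Let $R\to\infty$.
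\end{proof}

\section{Invariant structures on the plane}

Let $G$ be the group acting on $\R^2$ that is generated by the translations in $y$ and the reflection $y\mapsto-y$. A prime denotes $d/dx$, and $I$ denotes the Euclidean conformal structure. Whenever a density is independent of $y$, we integrate it with respect to $x$ only.

\subsection{Invariant connections}

A $G$-invariant torsion-free connection has $\Gamma^x_{xx}$, $\Gamma^x_{yy}$ and $\Gamma^y_{xy}=\Gamma^y_{yx}$ as its only non-zero Christoffel symbols. It is aligned with $I$ if and only if $\Gamma^x_{xx}+\Gamma^x_{yy}=0$, that is,
\begin{equation}\label{eq:gamma}
\Gamma^x_{xx}=\kappa+c,\qquad\Gamma^x_{yy}=-(\kappa+c),\qquad\Gamma^y_{xy}=\kappa-c
\end{equation}
for two functions $\kappa,c$ of $x$. Its Ricci tensor is
\[
-(\kappa'+2c^2)(dx^2+dy^2)+(c'+2\kappa c)(dx^2-dy^2).
\]
Thus $I$ is extremal if and only if $c'=-2\kappa c$. If $c$ is positive at one point, this means
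\begin{equation}\label{eq:W}
c=\frac1W,\qquad\kappa=\frac{W'}{2W}
\end{equation}
for a positive function $W$. With respect to the Euclidean metric we then have $\rho=\kappa'+2c^2$.

We write $\q_W$ for the projective structure defined by \eqref{eq:gamma} and \eqref{eq:W}. The connection in question is the twisted Weyl connection of the metric $W|dz|^2$ and the cubic differential $dz^3$. For $W\equiv1$ we obtain the projective structure $\q_1$ of the \c{T}i\c{t}eica affine sphere, which has $\rho=2$.

The $y$-independent variations of $I$ are spanned by
\[
m_+=t\begin{pmatrix}1&0\\0&-1\end{pmatrix},\qquad m_-=t\begin{pmatrix}0&1\\1&0\end{pmatrix},
\]
where $t=t(x)$. The vector field $\dv m_+$ has only an $x$-component and $\dv m_-$ has only a $y$-component. These components are $t'+2(\kappa\pm c)t$. Hence the two kinds of variation are $Q$-orthogonal, and $Q$ restricts to
\[
Q_\pm(t)=\int\tfrac14\big(t'+2(\kappa\pm c)t\big)^2+\rho\,t^2\;dx.
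\]

\begin{lem}\label{lem:Qpm}
Let $t=Ws$ have compact support, or let $W$ and $t$ be periodic. Then
\begin{equation}\label{eq:Qpm}
Q_\pm(t)=\int\tfrac14W^2(s')^2+\big(3\pm\tfrac32W'\big)s^2\;dx.
\end{equation}
If $W=12|x|$ on the interval $[-R,-1]$ and $R$ is sufficiently large, then $Q_+$ takes a negative value. The same holds for $Q_-$ and the interval $[1,R]$.
\end{lem}
\begin{proof}
We have $t'+2(\kappa\pm c)t=Ws'+2(W'\pm1)s$ and $\rho W^2=\frac12WW''-\frac12(W')^2+2$. Expand the square and use
\[
\int W(W'\pm1)ss'\,dx=-\tfrac12\int\big(WW''+(W')^2\pm W'\big)s^2\,dx
\]
to get \eqref{eq:Qpm}. For the second claim put $s=|x|^{-1/2}\phi(\log|x|)$, with $\phi$ supported in $(0,\log R)$. Then \eqref{eq:Qpm} equals $\int36(\phi')^2-6\phi^2$, which is negative for suitable $\phi$ once $\log R>\sqrt6\,\pi$.
\end{proof}

\subsection{The reduced energy}

The $G$-invariant conformal structures are $H_w=\mathrm{diag}(w^2,w^{-2})$, where $w=w(x)>0$. Put
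\[
a=\tfrac12(3c-\kappa),\qquad b=\tfrac12(c+\kappa).
\]
For $\q_W$, equation \eqref{eq:exact} reads
\[
\Lambda_\nabla(H_w)-\Lambda_\nabla(I)=\rho\,(w-w^{-1})^2+\big(w'+b(w-w^{-3})\big)^2.
\]
We denote the integral of this expression by $\I(w)$. Assume either that $W$ and $w$ are periodic, or that $W=1$ outside a compact set and $w-1$ lies in the Sobolev space $W^{1,2}(\R)$. Using $c'=-2\kappa c$ one checks that
\[
N:=\rho+b^2-b'=a^2-a',\qquad M:=\rho-2b^2-b'=2ab+b'.
\]
In particular $N=M+3b^2$. Since $2bw'(w-w^{-3})=b\,\big((w-w^{-1})^2\big)'$, an integration by parts gives
\begin{equation}\label{eq:I}
\I(w)=\int(w')^2+N(w^2-1)+M(w^{-2}-1)+b^2(w^{-6}-1)\;dx.
\end{equation}

A critical point $w$ of $\I$ gives an extremal conformal structure $H_w$. Indeed, the trace-free Ricci tensor of the connection aligned with $H_w$ is $G$-invariant, hence diagonal and independent of $y$. Criticality says that it is orthogonal to all variations of this kind, so it vanishes.

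\section{The torus}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Choose a positive periodic function $W$ with $W'\geqslant-2$ everywhere and $W=12x$ on $[1,R]$, where $R$ is as in Lemma~\ref{lem:Qpm}. This is possible if the period $P$ is large. Consider $\q_W$ on the torus $\R/P\Z\times\R/\Z$. Since $Q_-$ takes a negative value, $I$ is not a minimiser.

We claim that $I$ does minimise the energy among $G$-invariant conformal structures. Put $X=w'+aw+bw^{-3}$. As $a+b=2c$, integrating by parts in \eqref{eq:I} gives
\[
\I(w)=\int X^2-4c^2\;dx\geqslant\int4cX-8c^2\;dx.
\]
From $c'=-2\kappa c$ and $a+2\kappa=3b$ we get
\[
\int4cX\,dx=\int4cb\,(3w+w^{-3})\,dx.
\]
Now $b=(W'+2)/(4W)\geqslant0$ and $3w+w^{-3}\geqslant4$. Therefore
\[
\I(w)\geqslant\int16cb-8c^2\;dx=\int8c\kappa\,dx=-4\int c'\,dx=0,
\]
which proves the claim.

It follows that no minimiser is $G$-invariant. The group $G$ preserves $\q_W$ and hence the energy, so a unique minimiser would be $G$-invariant.
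\end{proof}

\section{A model with two extremal conformal structures}

We now work on $\R^2$. Call a $G$-invariant extremal conformal structure $H_w$ \textit{regular} if $w-1$ and all its derivatives decay exponentially as $|x|\to\infty$, and if $H_w$ has no non-zero bounded Jacobi field that is independent of $y$. The aim of this section is to prove:

\begin{ppn}\label{ppn:model}
There is a $G$-invariant projective structure $\q$ on $\R^2$ which equals $\q_1$ outside a strip $|x|\leqslant\ell$ and has two regular extremal conformal structures $H_0,H_1$ with the following properties.
\begin{itemize}
\item[(i)] The second variation at $H_0$ is negative on some $y$-independent variation with compact support in $x$.
\item[(ii)] The number $\eta=\int_\R\Lambda_\nabla(H_0)-\Lambda_\nabla(H_1)$ is positive. Here $\nabla\in\q$ is any $G$-invariant connection which outside the strip is the connection \eqref{eq:gamma} with $\kappa=0$ and $c=1$.
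\end{itemize}
\end{ppn}

\subsection{A second solution}

\begin{lem}\label{lem:second}
Suppose that $W=1$ outside a compact set and that $Q_+$ takes a negative value. Then $\I$ has a smooth critical point $w>1$ with $\I(w)<0$, such that $w-1$ and all its derivatives decay exponentially.
\end{lem}
\begin{proof}
Write $w=1+v$ with $v\geqslant0$. Since $N=a^2-a'$, equation \eqref{eq:I} becomes
\[
\I(1+v)=\int(v'+av)^2+F(x,v)\;dx,
\]
where
\[
F(x,v)=2Nv+M\big((1+v)^{-2}-1\big)+b^2\big((1+v)^{-6}-1\big).
\]
As $N=M+3b^2$, both $F$ and $\partial_vF$ vanish at $v=0$. Moreover $\partial_v^2F$ is bounded for $v\geqslant0$, and $F\geqslant-C(1+v)$. Outside a compact interval $K$ we have $a=M=\frac32$ and $b=\frac12$. There $F$ is convex in $v$, hence non-negative.

The operator $v\mapsto v'+av$ is an isomorphism from $W^{1,2}(\R)$ to $L^2(\R)$. Indeed, its inverse has the integral kernel $\exp(-\int_s^xa)$ for $s<x$, which is bounded by $Ce^{-3(x-s)/2}$. It follows that the functional
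\[
\mathcal J(v)=\int(v'+av)^2+F(x,|v|)\;dx
\]
is coercive on $W^{1,2}(\R)$. It is also weakly lower semi-continuous, by uniform convergence on $K$ and Fatou's lemma outside $K$. So it has a minimiser $v$. Since $\int(v'+av)^2=\int(v')^2+Nv^2$, we may replace $v$ by $|v|$ and assume $v\geqslant0$.

If $Q_+(t)<0$, then $Q_+(|t|)<0$ as well, and
\[
\I\big(1+\tfrac12\varepsilon|t|\big)=\varepsilon^2Q_+(|t|)+O(\varepsilon^3)<0
\]
for small $\varepsilon>0$. Hence $\mathcal J(v)<0$ and $v\not\equiv0$.

The function $F(x,|v|)$ has a Lipschitz derivative in $v$, so $v$ is a $C^2$ solution of
\[
v''=Nv+\tfrac12\partial_vF(x,v).
\]
At a zero of $v$ we would have $v'=0$, and uniqueness for this equation would give $v\equiv0$. Thus $v>0$, and $v$ is smooth. Outside $K$ the equation implies $v''\geqslant\frac94v$. Since $v$ tends to zero, it decays exponentially by the maximum principle, and so do its derivatives by the equation.
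\end{proof}

\subsection{Removing degeneracy}

\begin{lem}\label{lem:regular}
Let $\q$ be $G$-invariant and equal to $\q_1$ outside a strip. Let $H_w$ be extremal for $\q$, with $w-1$ and its derivatives decaying exponentially. Then there are arbitrarily $C^\infty$-small $G$-invariant perturbations of $\q$, supported in a fixed strip, for which $H_w$ is extremal and regular.
\end{lem}
\begin{proof}
In the new coordinate $\int w^{-2}dx$, which we call $x$ again, $H_w$ becomes $I$. Its aligned connection is $G$-invariant and so has the form \eqref{eq:gamma}, with $\kappa\to0$ and $c\to1$ exponentially at both ends. Since $I$ is extremal, $\q=\q_W$ for a function $W$ which tends to $1$ exponentially.

By Lemma~\ref{lem:Qpm}, the $y$-independent Jacobi fields correspond to the solutions of $L_\pm s=0$, where
\[
L_\pm s=-\tfrac14(W^2s')'+\big(3\pm\tfrac32W'\big)s.
\]
These operators are asymptotic to $-\frac14\partial_x^2+3$. Hence bounded solutions decay exponentially, and $0$ is either in the resolvent set or an isolated simple eigenvalue.

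Replace $W$ by $W+\varepsilon h$, where $h$ has compact support. This changes $\q$ only within a strip, and $I$ remains extremal. If $0$ is an eigenvalue of $L_\pm$ with normalised eigenfunction $s$, then the derivative of this eigenvalue at $\varepsilon=0$ is
\[
\int\tfrac12Wh(s')^2\pm\tfrac32h's^2\;dx=\tfrac12\int h\,s'(Ws'\mp6s)\;dx.
\]
Suppose $s'(Ws'\mp6s)$ vanished identically. Then $\pm ss'\geqslant0$ everywhere, so $s^2$ would be monotone. This is impossible for $0\neq s\in L^2(\R)$. We can therefore choose one $h$ for which each of these at most two derivatives is non-zero. For small $\varepsilon\neq0$, both $L_+$ and $L_-$ are then invertible.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{ppn:model}]
By Lemma~\ref{lem:Qpm} there is a positive function $W$, equal to $1$ outside a compact set, for which $Q_+$ takes a negative value. The perturbation in the proof of Lemma~\ref{lem:regular} only changes $W$ on a compact set, so we may assume in addition that $I$ is regular for $\q_W$. Lemma~\ref{lem:second} provides a second extremal conformal structure $H_1=H_w$, with $\I(w)<0$.

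Apply Lemma~\ref{lem:regular} to $H_1$. We obtain $\q$, arbitrarily close to $\q_W$, for which $H_1$ is extremal and regular. The Euler--Lagrange operator on $G$-invariant conformal structures is a smooth map from a neighbourhood of $1$ in $1+W^{2,2}(\R)$ to $L^2(\R)$. Its linearisation at $I$ for $\q_W$ is invertible. By the implicit function theorem, $\q$ has a $G$-invariant extremal conformal structure $H_0$ close to $I$. Outside a strip, $H_0$ solves the autonomous equation of $\q_1$, for which $w=1$ is a hyperbolic equilibrium. Hence $H_0$ converges to $I$ exponentially.

Invertibility of $L_\pm$, property (i) and the strict inequality in (ii) hold for $I$ and $H_1$ before the perturbation, and they are open conditions. So they hold for $H_0$ and $H_1$ if $\q$ is close enough to $\q_W$.
\end{proof}

\subsection{Thin cylinders}

For $\delta>0$ let $Z_\delta=\R\times\R/\delta\Z$. All $G$-invariant structures descend to $Z_\delta$.

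\begin{lem}\label{lem:thin}
If $\delta$ is sufficiently small, then $H_0$ and $H_1$ have no non-zero bounded Jacobi fields on $(Z_\delta,\q)$.
\end{lem}
\begin{proof}
As in the proof of Lemma~\ref{lem:regular}, we change the coordinate $x$ so that the conformal structure under consideration is $I$. Then $\kappa$, $c$ and $\rho$ are bounded. For a compactly supported trace-free symmetric $m$, integration by parts gives
\[
\int\sum_j(\partial_im^{ij})^2=\tfrac12\int|\partial m|^2.
\]
Hence $Q(m)\geqslant\frac1{16}\|\partial m\|_{L^2}^2-C\|m\|_{L^2}^2$, with $C$ independent of $\delta$. If $m$ has mean zero on each circle $\{x=\mathrm{const}\}$, then $\|\partial_ym\|_{L^2}\geqslant(2\pi/\delta)\|m\|_{L^2}$. For small $\delta$ we thus have $Q(m)\geqslant\|m\|^2_{L^2}$ for all such $m$.

Now let $m$ be a bounded Jacobi field. Its average over $y$ is a bounded $y$-independent Jacobi field, and so vanishes by regularity. Therefore $\psi(x)m$ has mean zero on each circle for every function $\psi$. Lemma~\ref{lem:liouville}, whose proof here needs only cut-off functions of $x$, gives $m=0$.
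\end{proof}

\section{The case of arbitrary positive genus}

We fix $\q$, $H_0$, $H_1$ and $\eta$ as in Proposition~\ref{ppn:model}, and $\delta$ as in Lemma~\ref{lem:thin}.

\subsection{A spacelike background}

Choose a complex structure and a holomorphic $1$-form $\omega$ on $\Sigma$ whose flat metric contains a cylinder of closed vertical trajectories. Any square-tiled surface of the given genus will do. Rescale $\omega$ so that these trajectories have length $\delta$.

Near a zero of $\omega$ of order $n$ there is a coordinate $\zeta$ in which $|\omega|^2=e^{2u}|d\zeta|^2$ with $u=n\log|\zeta|$. In a small disc we replace $u$ by a smooth radial subharmonic function which is strictly subharmonic at the origin and agrees with $u$ near the boundary of the disc. This gives a smooth conformal metric $g$ with the following properties: $K_g\leqslant0$ everywhere, $K_g<0$ at the zeros of $\omega$, and $g=|\omega|^2$ near a closed vertical trajectory $\Gamma$.

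Define $\alpha$ by $g(\alpha(X)Y,Z)=\mathrm{Re}(\omega^3)(X,Y,Z)$. The connection ${}^g\nabla+\alpha$ is aligned with $[g]$. Since $\omega^3$ is holomorphic, $\alpha$ is divergence-free, and
\[
\Ric({}^g\nabla+\alpha)=\big(K_g-\tfrac12|\alpha|^2_g\big)g.
\]
So $[g]$ is extremal, and $\rho=\frac12|\alpha|_g^2-K_g$ is everywhere positive. Near $\Gamma$ we have $\omega=dz$, and the connection is \eqref{eq:gamma} with $\kappa=0$ and $c=1$.

We may therefore cut $\Sigma$ along $\Gamma$ and insert a cylinder of any length carrying $\q_1$. For $L>\ell+2$, we insert $k$ consecutive copies of
\[
[-L,L]\times\R/\delta\Z.
\]
The resulting surface $\Sigma_L$ is diffeomorphic to $\Sigma$. We extend $g$ over the inserted cylinders by $dx^2+dy^2$. Let $\p_L$ be the projective structure which equals $\q$ on each of the $k$ cylinders and is defined by ${}^g\nabla+\alpha$ elsewhere. The metrics $g$ have bounded geometry and the structures $\p_L$ have coefficients bounded in every $C^r$-norm, uniformly in $L$.

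\subsection{Gluing}

Fix $\sigma=(\sigma_1,\dots,\sigma_k)\in\{0,1\}^k$. Let $H_L^\sigma$ be the conformal structure on $\Sigma_L$ which equals $[g]$ outside the inserted cylinders and is given on the $j$-th cylinder as follows. Write $H_{\sigma_j}=H_w$, and multiply $\log w$ by a cut-off function which equals $1$ for $|x|\leqslant L-2$ and $0$ for $|x|\geqslant L-1$.

Let $\mathcal F_L(m)$ be the $L^2$-gradient of $m\mapsto\E_{\p_L}(H_L^\sigma e^m)$. We regard $\mathcal F_L$ as a map between the H\"older spaces $C^{2,1/2}$ and $C^{0,1/2}$. Its derivatives up to order two are bounded on the unit ball, uniformly in $L$. The structure $H^\sigma_L$ is extremal away from the cut-off regions. By exponential decay there is $\lambda>0$ with
\begin{equation}\label{eq:error}
\|\mathcal F_L(0)\|_{C^{0,1/2}}\leqslant Ce^{-\lambda L}.
\end{equation}

\begin{lem}\label{lem:inverse}
For large $L$, the linearisation $\mathcal D_L$ of $\mathcal F_L$ at $0$ is invertible, and the norm of its inverse is bounded independently of $L$.
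\end{lem}
\begin{proof}
The operator $\mathcal D_L$ is elliptic and formally self-adjoint, so it is Fredholm of index zero. The Schauder estimates~\cite{Mor} hold with constants independent of $L$. It therefore suffices to prove
\[
\|m\|_{C^0}\leqslant C\|\mathcal D_Lm\|_{C^{0,1/2}}.
\]
Suppose this fails. Then there are $L_n\to\infty$, fields $m_n$ and points $p_n\in\Sigma_{L_n}$ with
\[
|m_n(p_n)|=\|m_n\|_{C^0}=1,\qquad\|\mathcal D_{L_n}m_n\|_{C^{0,1/2}}\to0.
\]
After passing to a subsequence, the pointed surfaces $(\Sigma_{L_n},p_n)$, together with $\p_{L_n}$ and $H^\sigma_{L_n}$, converge smoothly on compact sets to one of the following:
\begin{itemize}
\item[(a)] the cylinder $(Z_\delta,\q)$ with the conformal structure $H_0$ or $H_1$;
\item[(b)] the cylinder $(Z_\delta,\q_1)$ with the conformal structure $I$;
\item[(c)] a component of $\Sigma\setminus\Gamma$ with half-cylinders attached, carrying the background structure.
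\end{itemize}
By the Schauder estimates, a subsequence of $m_n$ converges locally in $C^2$ to a non-zero bounded Jacobi field on the limit.

In case (a) this contradicts Lemma~\ref{lem:thin}. In cases (b) and (c), the function $\rho$ is positive and equals $2$ on the ends. By \eqref{eq:Q}, the form $Q$ then dominates a positive multiple of the squared $L^2$-norm, and we contradict Lemma~\ref{lem:liouville}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
By \eqref{eq:error} and Lemma~\ref{lem:inverse}, for large $L$ the map
\[
m\mapsto m-\mathcal D_L^{-1}\mathcal F_L(m)
\]
is a contraction of a ball of radius $C'e^{-\lambda L}$ in $C^{2,1/2}$. Its fixed point $m^\sigma$ gives an extremal conformal structure
\[
\hat H^\sigma=H^\sigma_L\exp(m^\sigma),
\]
which is smooth by elliptic regularity. The linearisation of $\mathcal F_L$ at $m^\sigma$ differs from $\mathcal D_L$ by $O(e^{-\lambda L})$, so $\hat H^\sigma$ is non-degenerate. Since $H_0\neq H_1$, the $2^k$ structures $\hat H^\sigma$ are pairwise distinct for large $L$.

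For $\sigma=(0,\dots,0)$, each of the $k$ cylinders supports a variation with negative second variation, by Proposition~\ref{ppn:model}(i). These variations have disjoint supports. Hence $\hat H^{(0,\dots,0)}$ has Morse index at least $k$.

The area of $\Sigma_L$ is $O(L)$, so the energies of $\hat H^\sigma$ and $H^\sigma_L$ differ by $O(Le^{-\lambda L})$. Lemma~\ref{lem:density} and Proposition~\ref{ppn:model}(ii) now give
\[
\lim_{L\to\infty}\Big(\E_{\p_L}(\hat H^{(0,\dots,0)})-\E_{\p_L}(\hat H^\sigma)\Big)=\delta\eta\,(\sigma_1+\dots+\sigma_k).
\]
So for large $L$ there are at least $k+1$ different energies.

Finally, fix such an $L$. By the implicit function theorem, every projective structure sufficiently close to $\p_L$ has a non-degenerate extremal conformal structure close to each $\hat H^\sigma$. These are still distinct, and the bound on the Morse index and the strict inequalities between the energies persist.
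\end{proof}

\subsection{Concluding remarks}

\begin{rmk}
The connections \eqref{eq:gamma} with \eqref{eq:W} have symmetric Ricci tensor and come from a holomorphic cubic differential. Wherever $\rho\neq0$, they are minimal Lagrangian in the sense of~\cite{MetMin}. The instability of Lemma~\ref{lem:Qpm} is thus caused by the change of sign of the Ricci curvature alone.
\end{rmk}

\begin{rmk}
Our construction leaves two questions open. We do not know whether the extremal conformal structure is unique when $\p$ has an Anosov geodesic flow, or when $\p$ merely contains some spacelike connection. We also do not know whether the minimiser can fail to be unique when $\chi(\Sigma)<0$, since the critical points of Theorem~\ref{thm:A} are not shown to be minimisers.
\end{rmk}

\end{document}
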